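\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\eps}{\varepsilon}

\title{Einstein relation for biased random walks in random conductances in the sub-ballistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

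\begin{document}
\maketitle

\begin{abstract}
We study a biased random walk in positive i.i.d.\ conductances on $\Z^d$ whose tail is so heavy that both the speed and the diffusivity vanish. For $d\ge3$ we prove an Einstein relation between the anomalous scaling limits with and without bias. For $d=2$ linear response fails by an explicit logarithmic factor. Both facts follow from a limit theorem in which the bias tends to zero and time tends to infinity at arbitrary relative rates. A version of this theorem at geometric times holds for every law of the conductances.
\end{abstract}

\section{Introduction}

The walk in heavy-tailed random conductances is one of the few models on $\Z^d$ in which trapping is understood at the level of scaling limits. Surveys of the subject include \cite{Bis,BAF}. Its theory has developed in two separate parts.

The first concerns the isotropic walk. Andres, Barlow, Deuschel and Hambly \cite{ABDH} proved a quenched invariance principle for the variable speed walk with no moment assumption. When the conductances have infinite mean, the walk that makes one step per unit of time is subdiffusive. For conductances bounded below and with a power tail, it converges to a Fractional Kinetics, by Barlow and \v Cern\'y \cite{BC} for $d\ge3$ and by \v Cern\'y \cite{Cer} for $d=2$.

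The second concerns a fixed bias. Fribergh \cite{Fri} showed that the speed vanishes exactly when the mean conductance is infinite, and Fribergh and Kious \cite{FK} found the annealed scaling limit. Fribergh, Lions and Scali \cite{FLS} made this limit quenched for $d\ge5$, and De Ambroggio and Scali \cite{DS} did so for all $d\ge2$. The constants in these theorems are defined through regeneration blocks, and their dependence on the bias is left implicit.

For diffusive models the two parts are linked by the Einstein relation: the derivative of the speed at zero bias equals the diffusivity. Lebowitz and Rost \cite{LR} proved a weak form of it, on the time scale given by the inverse square of the bias. The full relation is known for uniformly elliptic reversible media with short range dependence, see \cite{GMP,GGN,MP} and the quantitative result \cite{BX}. In the sub-ballistic regime it reads $0=0$. Physicists expect instead a \emph{generalized} Einstein relation between the sublinear drift and the subdiffusive spread, and a fractional Fokker--Planck equation for weak forces \cite{BG,BF,MBK}. For Bouchaud's trap model, where the jump chain is an ordinary random walk, linear response is predicted for $d\ge3$ and its failure for $d\le2$ \cite{Bur,SB}. Scaling limits with vanishing drift were proved for the one-dimensional trap model in \cite{GMW,Cab}.

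In this article we prove the generalized Einstein relation for the conductance model when $d\ge3$, find the exact non-linear response when $d=2$, and describe the crossover from the limit of \cite{BC,Cer} to that of \cite{FK,FLS,DS}.

\subsection{Definition of the model and main results}

Let $d\ge2$. Under $\bP$, the environment $\omega=(c_*(e))_e$ is a family of i.i.d.\ variables in $(0,\infty)$ indexed by the edges of $\Z^d$. Given a bias $\ell\in\R^d$ of Euclidean norm $\lambda=\|\ell\|$, set
\[
c(x,y)=c_*(\{x,y\})\,e^{(x+y)\cdot\ell},\qquad x\sim y .
\]
The walk $(X_n)$ steps from $x$ to $y$ with probability proportional to $c(x,y)$. It is the jump chain of the variable speed walk $(Y_t)$, which has rates $c_*(\{x,y\})e^{(y-x)\cdot\ell}$. We write $P^\omega_x$ for the quenched law and $\mathbb P=\bE[P_0^\omega(\cdot)]$ for the annealed law. Let $B$ be a standard Brownian motion in $\R^d$, and let $\cS_\gamma$ be an independent subordinator with Laplace exponent $\theta^\gamma$.

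We use two known limit theorems. By \cite[Theorem 1.1]{ABDH}, there is a deterministic $\sigma>0$ such that, for $\ell=0$ and almost every $\omega$,
\begin{equation}\label{abdh}
(Y_{Nt}/\sqrt N)_{t\ge0}\xrightarrow{(\mathrm d)}(\sigma B_t)_{t\ge0}\quad\text{under }P^\omega_0 .
\end{equation}
Suppose next that
\begin{equation}\label{tail}
\mathsf T(u):=\bP(c_*>u)\text{ is regularly varying with index }-\gamma,\qquad\gamma\in(0,1).
\end{equation}
By the main theorem of \cite{FK}, for each $\ell\ne0$ there is a vector $\mathbf v(\ell)$ such that
\begin{equation}\label{fk}
\big(\mathsf T(n)X_{\lfloor nt\rfloor}\big)_{t\ge0}\xrightarrow{(\mathrm d)}\big(\mathbf v(\ell)\,\cS_\gamma^{-1}(t)\big)_{t\ge0}\quad\text{under }\mathbb P .
\end{equation}
By \cite{FLS,DS} this also holds under $P_0^\omega$ for almost every $\omega$.

Our constants involve the capacity of an edge in the unbiased network. For $n\le\infty$ let
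\[
\Cp_n=\inf\Big\{\sum_ec_*(e)|\nabla f(e)|^2:\ f(0)=f(e_1)=1,\ f\text{ has finite support in }[-n,n]^d\Big\}.
\]
For $d\ge3$, $\Cp_\infty$ is almost surely positive, because supercritical percolation clusters are transient \cite{GKZ}. It has all moments, see \eqref{capcrude}. Put $C_\gamma=2^\gamma d\,\Gamma(1-\gamma)\Gamma(1+\gamma)$.

\begin{theorem}\label{thm:ER}
Assume \eqref{tail}.
\begin{enumerate}
\item[(i)] Let $d\ge3$ and $\mathsf D=\sigma^2/(C_\gamma\bE[\Cp_\infty^{1-\gamma}])$. For $\ell=0$, the process $(\mathsf T(n)^{1/2}X_{\lfloor nt\rfloor})_{t\ge0}$ converges in law under $\mathbb P$ to $(\sqrt{\mathsf D}\,B_{\cS_\gamma^{-1}(t)})_{t\ge0}$. With the same constant,
\[
\mathbf v(\ell)=\mathsf D\,\ell+o(\lambda)\qquad\text{as }\ell\to0 .
\]
\item[(ii)] Let $d=2$. Then
\[
\mathbf v(\ell)=\frac{\sigma^2}{C_\gamma}\Big(\frac{\log(1/\lambda)}{\pi\sigma^2}\Big)^{1-\gamma}\big(\ell+o(\lambda)\big)\qquad\text{as }\ell\to0 .
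\]
\end{enumerate}
\end{theorem}

In Theorem \ref{thm:ER} time is sent to infinity first. The next two results let the two limits be taken in any manner. For small $\ell$ and small $\theta>0$ define
\begin{equation}\label{psi}
\psi(\ell,\theta)=d\,\bE\Big[\frac{2\theta c_*\,\kappa}{\kappa+2\theta c_*}\Big],\qquad
\kappa=\begin{cases}\Cp_\infty,&d\ge3,\\[1mm] \dfrac{2\pi\sigma^2}{|\log(\lambda^2\vee\bE[\theta c_*\wedge1])|},&d=2,\end{cases}
\end{equation}
where $c_*$ is independent of $\kappa$, and set $\psi(\ell,0)=0$. For $d\ge3$, $\psi$ does not depend on $\ell$. The relevant scales of time (for $Y$) and of space are
\begin{equation}\label{scales}
N=1/\psi(\ell,\theta),\qquad R=\sqrt N\vee\lambda N .
\end{equation}

\begin{theorem}\label{thm:cross}
Let $d\ge2$. Assume \eqref{tail}, or assume that $u\mapsto\bE[c_*\wedge u]$ is slowly varying and set $\gamma=1$. Let $(\ell,n)\to(0,\infty)$ along a sequence, take $\theta=1/n$ in \eqref{scales}, and suppose that $\sqrt N/R\to p_0$ and $N\ell/R\to p$. Then, in $\bP$-probability, the law under $P_0^\omega$ of $(X_{\lfloor nt\rfloor}/R)_{t\ge0}$ converges weakly for the $J_1$-topology to the law of
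\[
\Big(p_0\,\sigma B_{\cS_\gamma^{-1}(t)}+\sigma^2p\,\cS_\gamma^{-1}(t)\Big)_{t\ge0}.
\]
\end{theorem}

Every sequence has a subsequence along which $p_0$ and $p$ exist. The case $p=0$ gives the isotropic Fractional Kinetics, and $p_0=0$ gives a directed limit as in \eqref{fk}. In between, the density of the limit solves the fractional Fokker--Planck equation $\partial_t^\gamma f=\frac12p_0^2\sigma^2\Delta f-\sigma^2p\cdot\nabla f$ of \cite{MBK}.

At geometric times no assumption on the tail is needed. Write
\[
\Phi(\xi)=\tfrac12\sigma^2\|\xi\|^2-i\sigma^2\ell\cdot\xi .
\]

\begin{theorem}\label{thm:all}
Let $d\ge2$ and let $c_*$ have any law on $(0,\infty)$. Let $\mathbf n$ be independent of the walk and the environment, with $P(\mathbf n\ge n)=(1+\theta)^{-n}$. Fix $z\in\R^d$ and put $\xi=z/R$. Then, as $(\ell,\theta)\to(0,0)$,
\[
E_0^\omega\big[e^{i\xi\cdot X_{\mathbf n}}\big]-\frac{\psi(\ell,\theta)}{\psi(\ell,\theta)+\Phi(\xi)}\longrightarrow0\qquad\text{in }\bP\text{-probability.}
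\]
\end{theorem}

This is the Montroll--Weiss formula \cite{MW}, with the drift given by the Einstein relation.

\begin{remark}
When $\bE[c_*]<\infty$ we have $\psi\sim2d\theta\,\bE[c_*]$. The proof of Theorem \ref{thm:ER} then gives the classical relation for the speed of \cite{Fri}. Note that Theorems \ref{thm:cross} and \ref{thm:all} hold in probability. We do not prove almost sure convergence when the bias varies with time, and we do not study the transverse fluctuations when $p_0=0$.
\end{remark}

\subsubsection{Quenched convergence via exponential times}

Let $\mu(x)$ be the total jump rate of $Y$ at $x$, and let $A_t=\int_0^t\mu(Y_s)\,ds$ be the clock. Fix $k\ge1$ and, for $j\le k$, fix $\nu_j>0$, $\alpha_j\ge0$ and $z_j\in\R^d$. Set
\[
q_j=\nu_j/N,\qquad\theta_j=\alpha_j\theta,\qquad\xi_j=z_j/R .
\]
Let $0=\tau_0<\dots<\tau_k$ have independent exponential increments with rates $q_1,\dots,q_k$, independent of everything else. Put $\cM_0=1$ and
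\[
\cM_j=\cM_{j-1}\exp\big(i\xi_j\cdot(Y_{\tau_j}-Y_{\tau_{j-1}})-\theta_j(A_{\tau_j}-A_{\tau_{j-1}})\big).
\]
Theorems \ref{thm:ER} and \ref{thm:cross} will be deduced from the following statement.

\begin{theorem}\label{thm:transform}
For any law of $c_*$, with the scales \eqref{scales} and as $(\ell,\theta)\to(0,0)$,
\[
E^\omega_0[\cM_k]-\prod_{j=1}^k\frac{q_j}{q_j+\psi(\ell,\theta_j)+\Phi(\xi_j)}\longrightarrow0\qquad\text{in }L^2(\bP).
\]
\end{theorem}

\subsubsection{Sketch of proof}

The bias is a bounded perturbation only up to distance $1/\lambda$. The walk may cross arbitrarily many boxes of that size before it meets one of the traps that govern the clock. All estimates must therefore be uniform in the number of boxes. We obtain this uniformity without regeneration times.

\smallskip\noindent\textbf{Flux}: We start a walk from every site. The flux of these walks into a box is independent of the conductances inside it. In Section \ref{sec:flux} we deduce that the environment seen by the walk is locally controlled by $\bP$, uniformly in time.

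\smallskip\noindent\textbf{Trajectory}: This control makes the rescaled gradient of the occupation density weakly compact. Each limit solves the unbiased cell problem, so a single constant governs drift and variance. Deriving the Einstein relation from the environment seen by the walk is in the spirit of \cite{GGN,MP}.

\smallskip\noindent\textbf{Clock}: We resample one edge and reduce the rest of the network to its two endpoints. This expresses the effect of a deep trap through the density in a \emph{typical} environment. The picture of a deep trap as a collapsed edge is taken from \cite{BC,FK}.

\section{Notations}

We write $|x|$ for the supremum norm, $\cB_n(x)=\{y\in\Z^d:|y-x|\le n\}$ and $\cB_n=\cB_n(0)$. An edge is \emph{inside} a set if both its endpoints are. The $\sigma$-field $\cF_n$ is generated by the conductances inside $\cB_n$, and $\omega^x=\omega(\cdot+x)$. The time at which $Y$ hits $V$ is $T_V$. We often drop $\omega$ from $P^\omega_x$ and $E^\omega_x$.

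We work along a sequence $(\ell,\theta,N)\to(0,0,\infty)$ and suppress its index. \emph{The relation $N=1/\psi(\ell,\theta)$ is not assumed before Section \ref{sec:clock}.} Set
\[
R=\sqrt N\vee\lambda N,\qquad r=\lfloor N/R\rfloor=\lfloor\sqrt N\wedge\lambda^{-1}\rfloor,\qquad q=\tfrac12\min_jq_j .
\]
Thus $r\to\infty$, $Rr\sim N$, $\lambda r\le1$ and $qr^2\le C$. Let $\tau$ be an independent exponential time of rate $q$. Every non-empty sum of increments $\tau_j-\tau_{j-1}$ has density at most $Cqe^{-qt}$. Constants $C$ may depend on $d$, on the law of $c_*$ and on $(\nu_j,\alpha_j,z_j)_j$. Inequalities are asserted for all sufficiently late terms of the sequence.

The walk $Y$ is reversible for $m(x)=e^{2\ell\cdot x}$. Its generator and Dirichlet forms are given by
\[
m(x)\cL f(x)=\sum_{y\sim x}c(x,y)(f(y)-f(x)),\quad\cE(f)=\sum_ec(e)|\nabla f(e)|^2,\quad\cE_q(f)=\cE(f)+q\sum_xm(x)|f(x)|^2 .
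\]
We call $f$ subharmonic where $\cL f\ge0$. The Green function $g(x,y)=P_x(Y_\tau=y)/(q\,m(y))$ is symmetric, and it is subharmonic in $x$ for $x\ne y$. For finite $V$,
\begin{equation}\label{var}
\sum_{x,y\in V}g(x,y)=\sup_f\Big(\sum_Vf\Big)^2\Big/\cE_q(f),
\end{equation}
where $f$ ranges over finitely supported functions. For real, finitely supported $\eta$, summation by parts gives
\begin{equation}\label{cacc}
\cE(\eta f)=-\operatorname{Re}\sum_xm\,\eta^2\bar f\,\cL f+\sum_{e=\{x,y\}}c(e)\operatorname{Re}\big(\bar f(x)f(y)\big)|\nabla\eta(e)|^2 .
\end{equation}

\section{Holes and Green function}

The goal of this section is to obtain, at scale $r$, estimates that do not involve the atypical conductances. We isolate these conductances in holes, as in \cite{BP,Mat,Fri}.

\subsection{Holes}

Fix a large $K$. An edge is \emph{normal} if $c_*(e)\in[1/K,K]$, and a vertex is \emph{closed} if one of its edges is not normal. Two vertices are $*$-adjacent if $|x-y|=1$. For $K$ large, a Peierls bound shows that
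\begin{equation}\label{peierls}
\bP\big(\cB_{n-1}\text{ contains a $*$-connected set of $n-2$ closed vertices}\big)\le Ce^{-n}.
\end{equation}
Fill each $*$-cluster of closed vertices by adding the finite components of its complement. Two filled clusters are nested or at distance at least $2$, and by \eqref{peierls} each vertex lies in finitely many. The maximal ones are the \emph{holes}. Let $\cC$ be the set of vertices in no hole. Let $H(x)$ be the hole containing $x$, with $H(x)=\varnothing$ for $x\in\cC$.

Every edge that is not normal lies inside a hole. The set $\partial H$ of vertices at distance $1$ from a hole $H$ lies in $\cC$. It is connected in $\Z^d$, as is the exterior $*$-boundary of any finite $*$-connected set (\cite[Lemma 2.23]{Kes}, see also \cite{Tim}). The walk $Y$ does not explode, since it leaves every hole and its rates are bounded on $\cC$.

Let $x^*=x$ for $x\in\cC$. Otherwise let $x^*$ be the lexicographically first vertex of $\partial H(x)$. Define
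\[
s(x)=3+\max\{\operatorname{diam}H:H\text{ a hole meeting }\cB_1(x)\},\qquad w(x)=\big(s(x)e^{\lambda s(x)}\big)^{2d+1},
\]
with $\max\varnothing=0$. For $n\ge4$, the event $s(0)=n$ implies the event in \eqref{peierls}, which belongs to $\cF_n$.

Let $Df(x)$ be the sum of $|\nabla f(e)|$ over the normal edges inside $\cB_{s(x)}(x)$. Since $\partial H$ is connected,
\begin{equation}\label{osc}
|f(x^*)-f(y^*)|\le Df(x)\ \text{ for }y\sim x,\qquad\operatorname{diam}f(\partial H)\le Df(x)\ \text{ if $H$ meets }\cB_1(x).
\end{equation}
The Cauchy--Schwarz inequality and $\sum_x(1+|x|)^{-d-1}<\infty$ give
\begin{equation}\label{weighted}
\sum_x\frac{m(x)}{w(x)}Df(x)^2\le C\,\cE(f).
\end{equation}
All our cutoffs have the form $\eta(x)=\eta_0(x^*)$. Their gradient vanishes inside holes, and it is at most $s(x)\operatorname{Lip}(\eta_0)$ on an edge with an endpoint $x\in\cC$.

We measure the irregularity of the environment at scale $r$ by
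\[
\Lambda=r^{-d}\sum_x(1+|x|/r)^{-d-1}w(x)^{10d}\ \ge1,
\]
and we write $U\preceq V$ for $U\le C\Lambda^CV$. The definition gives
\begin{equation}\label{dich}
\begin{gathered}
e^{\lambda s(0)}+s(0)/r\preceq1,\\
s\le r^{1/5}\text{ on }\cB_{10r}\ \text{ if }\Lambda\le r,\qquad r+\max_{\cB_r}w\preceq1\ \text{ if }\Lambda>r .
\end{gathered}
\end{equation}
For the first line, consider the cases $s(0)\le r$ and $s(0)>r$ separately.

\subsection{Green function and exit times}

The following mean value inequality is proved in Appendix \ref{app:mv}.

\begin{lemma}\label{lem:mv}
Let $C\le n\le1/\lambda$, suppose that $s\le n^{1/4}$ on $\cB_n(x)$, and put $\Theta=n^{-d}\sum_{\cB_n(x)}w^{10d}$. If $f\ge0$ is subharmonic on $\cB_n(x)$, then
\[
f(x)\le C\,\Theta^Cn^{-d}\sum_{\cC\cap\cB_n(x)}f .
\]
\end{lemma}

\begin{lemma}\label{lem:green}
Let $\eps\in(0,1]$. If $\Lambda\le r$, then $g(x,y)\le C_\eps\Lambda^Cr^{2-d}$ for all $x,y\in\cB_{2r}$ with $|x-y|\ge\eps r$. If $\Lambda>r$, then $g(x,0)\preceq1$ for all $x\notin H(0)$.
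\end{lemma}

\begin{proof}
Let $V=\cC\cap\cB_{3r}$. Let $V_0=\partial H(0)$, or $V_0=\{0\}$ if $0\in\cC$. We claim that finitely supported functions satisfy
\begin{equation}\label{hardy}
\Big(\sum_V|f|\Big)^2+\max_{V_0}|f|^2\preceq r^{d+2}\cE_q(f).
\end{equation}
If $\sqrt N\le1/\lambda$, then $1/q\le Cr^2$, and the term $q\sum m|f|^2$ suffices, by Cauchy--Schwarz and \eqref{dich}. Otherwise, choose a unit vector $v\in\Z^d$ with $\ell\cdot v\ge\lambda/\sqrt d$ and let $\mathcal T=\bigcup_{j\ge0}\cB_{3r}(jv)$. By \eqref{osc}, $|f(x^*)|\le\sum_{j\ge0}Df(x+jv)$. Hence the left side of \eqref{hardy} is at most $Cr^2(\sum_{\mathcal T}Df)^2$. On $\mathcal T$ we have $1/m(y)\le Ce^{-|y|/(Cr)}$, so $\sum_{\mathcal T}w/m\le Cr^d\Lambda$. Cauchy--Schwarz and \eqref{weighted} now give \eqref{hardy}.

If $\Lambda\le r$, apply Lemma \ref{lem:mv} with $n=\lfloor\eps r/3\rfloor$ in each variable. This gives $g(x,y)\le C_\eps\Lambda^Cr^{-2d}\sum_{V\times V}g$, and we conclude by \eqref{var} and \eqref{hardy}. If $\Lambda>r$ and $x\notin H(0)$, the maximum principle gives $g(x,0)\le\max_{y\in V_0}g(y,y)$. This is $\preceq1$ by \eqref{var}, \eqref{hardy} and \eqref{dich}.
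\end{proof}

Given $\beta>0$, call $\cB_b(x)$ \emph{slow} if $E_y[e^{-\beta T/b^2}]\le1/2$ for all $y\in\cB_b(x)$, where $T$ is the exit time of $\cB_{4b}(x)$. This event depends only on the edges inside $\cB_{5b}(x)$.

\begin{lemma}\label{lem:slow}
We can fix $\beta$ so that $\bP(\cB_b\text{ is slow})\to1$ as $b\to\infty$, uniformly in $\lambda\le1/b$.
\end{lemma}

\begin{proof}
By \eqref{peierls} and the ergodic theorem, with probability tending to one we have $s\le b^{1/4}$ on $\cB_{4b}$ and $\sum_{\cB_{4b}}w^{10d}\le Cb^d$. The function $f(y)=E_y[e^{-\beta T/b^2}]\le1$ solves $\cL f=\beta b^{-2}f$ on $\cB_{4b}$. Use \eqref{cacc} with $\eta_0=1$ on $\cB_{2b}$ and $\eta_0=0$ off $\cB_{3b}$. We get $\beta b^{-2}\sum_{\cC\cap\cB_{2b}}f^2\le Cb^{d-2}$. By Lemma \ref{lem:mv}, $f\le C\beta^{-1/2}$ on $\cB_b$.
\end{proof}

\section{Flux and occupation density}\label{sec:flux}

We define the occupation density and the flux into a finite set $V$ by
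\[
\rho(y)=\sum_xP_x(Y_\tau=y)=q\,m(y)\sum_xg(x,y),\qquad J(V)=q\sum_xP_x(T_V<\tau).
\]
Translation invariance gives $\bE[\rho(y)]=1$. Set
\[
\cJ=1+r^{2-d}\sum_{j\ge1}j^{-d-2}J(\cB_{jr}),\qquad d\bQ=\cJ\,d\bP .
\]
The main result of this section is the following. Its constants do not depend on $N/r^2$, which may be arbitrarily large.

\begin{proposition}\label{prop:flux}
\begin{enumerate}
\item[(i)] If $W\ge0$ depends only on the edges inside some box of radius $n$, then $\bE[\cJ W]\le C(1+n/r)^d\,\bE[W]$.
\item[(ii)] For each $p<\infty$, the variables $\Lambda$ and $w(x)$ are bounded in $L^p(\bQ)$, uniformly in $x$.
\item[(iii)] For all $x$, $\rho(x)\preceq(1+|x|/r)^C\cJ$.
\end{enumerate}
\end{proposition}

Two consequences will be used repeatedly. First, for $\cF_{2r}$-measurable variables, tightness and convergence in probability pass from $\bP$ to $\bQ$. Second,
\begin{equation}\label{dom}
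\text{if $U/\cJ$ is bounded in $L^2(\bQ)$ and tends to $0$ in $\bQ$-measure, then }\bE|U|\to0 .
\end{equation}
The boundedness holds whenever $|U|\preceq\cJ$.

\subsection{Proof of Proposition \ref{prop:flux}}

The flux $J$ is increasing and subadditive, and $J(V)$ does not depend on the edges inside $V$. So if $W\ge0$ depends only on the edges inside $V'$, then
\begin{equation}\label{fresh}
\bE[J(V)W]\le\bE[J(V\cup V')]\,\bE[W]\le\big(\bE[J(V)]+\bE[J(V')]\big)\bE[W].
\end{equation}

\begin{lemma}\label{lem:flux}
For $C\le b\le r$ we have $\bE[J(\cB_b)]\le Cb^{d-2}$.
\end{lemma}

\begin{proof}
Let $J_n$ be defined like $J$, counting only visits made within $n$ jumps. It is bounded and also satisfies \eqref{fresh}. Suppose $\cB_b$ is slow. Since $qb^2\le C$, we have $E_y[T\wedge\tau]\ge b^2/C$ on $\cB_b$. The strong Markov property then gives $J_n(\cB_b)\le Cb^{-2}\sum_{\cB_{4b}}\rho$. On the complementary event we use \eqref{fresh}, covering $\cB_{5b}$ by boundedly many translates of $\cB_b$. Thus
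\[
\bE[J_n(\cB_b)]\le Cb^{d-2}+C\,\bP(\cB_b\text{ is not slow})\,\bE[J_n(\cB_b)].
\]
By Lemma \ref{lem:slow} the last term can be absorbed into the left side. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
By subadditivity, $\bE[J(\cB_n)]\le C(1+n/r)^dr^{d-2}$, and (i) follows from \eqref{fresh}. By (i) and \eqref{peierls}, $\bQ(s(x)=n)\le Cn^de^{-n}$. Since $\lambda\to0$, this gives (ii) for $w(x)$, and Jensen's inequality gives it for $\Lambda$.

Shifting the environment by $x$ multiplies $\Lambda$ and $\cJ$ by at most $C(1+|x|/r)^{d+2}$. So it suffices to prove (iii) for $x=0$. Since $q\sum_xg(x,0)m(x)=1$, splitting the sum according to whether $x\in\cB_n$ gives
\[
\rho(0)\le e^{C\lambda n}+J(\cB_n)\max_{|x|=n}g(x,0).
\]
Take $n=r$ if $\Lambda\le r$, and $n=s(0)$ if $\Lambda>r$. In both cases Lemma \ref{lem:green} and \eqref{dich} show that the right side is $\preceq\cJ$.
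\end{proof}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
Under $\mathbb P$ the processes $(Y_{Nt}/R)_{t\ge0}$ are tight, and all their limit points are continuous.
\end{proposition}

\begin{proof}
Fix $t_0,\eps>0$ and a small $\delta>0$. Put $b=\lfloor\sqrt\delta\,r\rfloor$ and consider the boxes $\cB_b(x)$, $x\in b\Z^d$. The probability of hitting $\cB_{5b}(x)$ before $\tau$ is independent of whether $\cB_b(x)$ is slow. So the mean number of boxes that are not slow and are visited before $\tau$ is at most
\[
o(1)\sum_{x\in b\Z^d}\mathbb P(T_{\cB_{5b}(x)}<\tau)\le o(1)\,b^{-d}q^{-1}\bE[J(\cB_{6b})]=o(N/b^2)=o(R/b).
\]
The same bound holds up to time $(t_0+1)N$, since $\tau$ exceeds this time with probability bounded below.

If $Y$ moves by $\eps R$ during an interval of length $\delta N$, it visits at least $\eps R/(Cb)$ boxes in that interval. Outside a single event of vanishing probability, at least half of them are slow. From the start of the interval, wait until $Y$ is in a slow box $\cB_b(x)$, then until it leaves $\cB_{4b}(x)$, and repeat. Each such passage meets boundedly many boxes, so at least $\eps R/(Cb)-1$ passages are completed. By the strong Markov property, this has probability at most
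\[
e^{\beta\delta N/b^2}\,2^{1-\eps R/(Cb)}\le2\exp\Big(\Big(2\beta-\frac{\eps}{C\sqrt\delta}\Big)\frac Rr\Big).
\]
Since $R\ge r$, this is $o(\delta)$ as $\delta\to0$. A union bound over $\lceil t_0/\delta\rceil$ intervals completes the proof.
\end{proof}

\section{Convergence of the transforms}

Let $Z=Z(\omega)$ be complex variables with $|Z|\le1$, which may vary along the sequence. They will serve to pass from annealed to quenched statements. Write $\xi=\xi_k$ and define
\begin{align*}
h(y)&=e^{-i\xi\cdot y}\sum_xZ(\omega^x)\,E_x[\cM_{k-1};Y_{\tau_{k-1}}=y],\\
\varphi(y)&=e^{-i\xi\cdot y}\sum_xZ(\omega^x)\,E_x[\cM_k;Y_{\tau_k}=y],\qquad u=\varphi/m .
\end{align*}
By translation invariance,
\begin{equation}\label{means}
\bE[h(0)]=\bE\big[Z\,E_0[\cM_{k-1}]\big],\qquad\bE[\varphi(0)]=\bE\big[Z\,E_0[\cM_k]\big].
\end{equation}
Let $G$ be the kernel of $(q_k+\theta_k\mu-\cL)^{-1}$. The Markov property gives $\varphi(y)=q_k\sum_xh(x)G(x,y)$. By reversibility,
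\begin{equation}\label{eq}
-m\,\cL u=S:=q_kh-(q_k+\theta_k\mu)\varphi .
\end{equation}
Each $f\in\{h,\varphi,S\}$ satisfies
\begin{equation}\label{cov}
f(y,\omega)=e^{-i\xi\cdot y}f(0,\omega^y).
\end{equation}
Let $h^+$ and $\varphi^+$ be the same functions for $Z=1$ and $z_1=\dots=z_k=0$. Then
\begin{equation}\label{plus}
|h|\le h^+\le C(1+\rho),\qquad|\varphi|\le\varphi^+\le C\rho,\qquad\theta_k\bE[\mu(0)\varphi^+(0)]\le q_k .
\end{equation}
The last bound follows from translation invariance and $\sum_yG(0,y)\theta_k\mu(y)\le1$. In particular $\bE|S(0)|\le3q_k$.

\subsection{For the trajectory}

\begin{proposition}\label{prop:traj}
We have
\begin{equation}\label{balance}
(q_k+\Phi(\xi))\,\bE[\varphi(0)]+\theta_k\bE[\mu(0)\varphi(0)]=q_k\bE[h(0)]+o(1/N).
\end{equation}
Moreover, let $W$ be a sequence of $\cF_{2r}$-measurable variables which is relatively compact in $L^4(\bP)$. Then
\begin{equation}\label{weak}
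\bE[\varphi(0)W]-\bE[\varphi(0)]\,\bE[W]\to0,\qquad\text{and}\qquad\bE|u(0)-u(e_j)|\to0\quad(j\le d).
\end{equation}
\end{proposition}

We first treat the cell problem. A \emph{harmonic field} is an antisymmetric, stationary family of complex variables $F(x,y)$, $x\sim y$, with the following properties: it sums to zero along cycles, $\sum_yc_*(\{x,y\})F(x,y)=0$ for all $x$, and both $F$ and $c_*F$ are integrable.

\begin{lemma}\label{lem:cell}
There is a constant $\bar a$, depending only on $d$ and the law of $c_*$, such that every harmonic field satisfies $\bE[c_*F(0,e_j)]=\bar a\,\bE[F(0,e_j)]$ for all $j$.
\end{lemma}

\begin{proof}
We first show that a harmonic field of mean zero vanishes. We may take it real, and write $F(x,y)=U(x)-U(y)$ with $U(0)=0$. The ergodic theorem along each axis gives $\bE|U(x)|=o(|x|)$. Let $U_n$ be $U$ truncated at $\pm\eps n$. Let $\eta\ge0$ be a deterministic $C/n$-Lipschitz function, equal to $1$ on $\cB_n$ and to $0$ off $\cB_{2n}$. We have $\sum_ec_*F\,\nabla(\eta U_n)=0$, and $F\,\nabla U_n\ge0$ on every edge. Therefore
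\[
\sum_{e\subset\cB_n}c_*F\,\nabla U_n\le C\eps\sum_{e\subset\cB_{2n+1}}c_*|F| .
\]
Uniformly in $e\subset\cB_n$, we have $\nabla U_n(e)=F(e)$ with probability tending to one. Taking expectations gives $\bE[c_*F^2\wedge1]\le C_F\,\eps$. Hence $F=0$.

So the mean of $c_*F$ is a linear function of the mean of $F$, defined on a subspace of $\mathbb C^d$. The subspace and the function are invariant under signed permutations of the coordinates. These act irreducibly on $\mathbb C^d$, and Schur's lemma concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traj}]
\emph{Step 1: removing the sources from the holes.} Let $\Pi(x,y)=P_x(Y_{T_\cC}=y)$ and $\hat u=\Pi u$. Thus $\hat u=u$ on $\cC$, and $\hat u$ is harmonic in the holes. In each hole, $u-\hat u$ solves \eqref{eq} with zero boundary values. By reversibility,
\[
-m(y)\cL\hat u(y)=\hat S(y):=\sum_xS(x)\Pi(x,y).
\]
By \eqref{cov}, $\bE|\hat S(0)|\le3q_k$ and $\bE[\hat S(0)]=\bE[S(0)\sum_y\Pi(0,y)e^{i\xi\cdot y}]$. Hence
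\begin{equation}\label{sweep}
\big|\bE[\hat S(0)]-\bE[S(0)]\big|\le\frac CR\,\bE\big[s(0)|S(0)|\big]=o(1/N).
\end{equation}
To justify the last equality, we show that the expectation is $o(1/r)$. The event $s(0)\le\sqrt r$ contributes at most $3q_k\sqrt r$. For its complement we use $|S(0)|\preceq s(0)^d\cJ$, together with Proposition \ref{prop:flux}(ii). This bound on $S(0)$ follows from Proposition \ref{prop:flux}(iii) if $0\in\cC$. Otherwise we first sum equation \eqref{eq} for $\varphi^+$ over $H(0)$, whose boundary edges are normal, to get
\[
\sum_{H(0)}(q_k+\theta_k\mu)\varphi^+\le q_k\sum_{H(0)}h^++C\sum_{\partial H(0)}\varphi^+ .
\]

We also have $|u(0)|+|\hat u(0)|\preceq\cJ$. Suppose that $s(0)\le n$ and that all conductances inside $\cB_n$ lie in $[1/n',n']$. Then the equation for $u-\hat u$ gives $|u(0)-\hat u(0)|\le C_{n,n'}(q+\theta)\Lambda^C\cJ$. The complementary event has small $\bQ$-measure when $n$ and then $n'$ are large. By \eqref{dom},
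\begin{equation}\label{uhat}
\bE|u(0)-\hat u(0)|\to0 .
\end{equation}

\emph{Step 2: bounds on the gradient.} We claim that
\begin{equation}\label{energy}
\sum_{x\in\cB_r}Du(x)^2/w(x)\preceq r^{d-2}\cJ^2 .
\end{equation}
If $\Lambda>r$, this follows from Proposition \ref{prop:flux}(iii) and \eqref{dich}. If $\Lambda\le r$, apply \eqref{cacc} with $\eta_0=1$ on $\cB_{3r}$ and $\eta_0=0$ off $\cB_{4r}$. Since $\operatorname{Re}(\bar uS)\le q_k|u||h|$, we obtain $\cE(\eta u)\preceq(qr^d+r^{d-2})\cJ^2$. Now \eqref{energy} follows from \eqref{weighted}.

Set $F(x,y)=r(\hat u(x)-\hat u(y))$. For $x\in\cB_r$ and $y\sim x$,
\begin{equation}\label{grad}
(1+c(x,y))|F(x,y)|\le C\,w(x)\,r\,Du(x).
\end{equation}
For $|F|$ itself, and so for normal edges, this follows from \eqref{osc} and the maximum principle. Consider then an edge inside a hole $H$. The real and imaginary parts of the current $c\nabla\hat u$ are gradient flows with no source in $H$. Summing the divergence over a level set shows that each is bounded by the total absolute current through the boundary edges of $H$. These edges are normal and there are at most $Cs(x)^d$ of them. This proves \eqref{grad}.

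Let $W$ be $\cF_{2r}$-measurable. We average over translations by $x\in\cB_r$, and then use \eqref{grad}, \eqref{energy}, H\"older's inequality and Proposition \ref{prop:flux}:
\begin{equation}\label{dual}
\bE\big[(1+c(0,e_j))|F(0,e_j)|\,|W|\big]\le C\,\bE\Big[\cJ\Lambda^C\Big(r^{-d}\sum_{x\in\cB_r}|W(\omega^x)|^4\Big)^{1/4}\Big]\le C\|W\|_{L^4(\bP)} .
\end{equation}
The same bound holds for $\bE|\varphi(0)W|$, since $|\varphi(0)|\preceq\cJ$. Taking $W=1$ in \eqref{dual} and using \eqref{uhat} gives the second part of \eqref{weak}.

\emph{Step 3: weak limits.} By Step 2, the conditional expectations given $\cF_{2r}$ of $\varphi(0)$, $F(0,e_j)$ and $cF(0,e_j)$ are bounded in $L^{4/3}(\bP)$. Take a subsequence along which they converge weakly. The limit of $\varphi(0)$ is shift invariant, by \eqref{cov} and the second part of \eqref{weak}. It is therefore constant, which proves the first part of \eqref{weak}.

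Put $\zeta=2\ell+i\xi$, so that $\|\zeta\|\le C/r$ and $\hat u(x,\omega)=e^{-\zeta\cdot x}\hat u(0,\omega^x)$. Since $\zeta\to0$, the limit $F_\infty$ of $F$ against bounded local functions is stationary. It is antisymmetric and sums to zero along cycles. Testing on the events $\{c_*(e)\le M\}$ shows that the limit of $cF$ is $c_*F_\infty$. Finally,
\[
\bE\Big|\sum_yc(0,y)F(0,y)\Big|=r\,\bE|\hat S(0)|\le Cr/N\to0 .
\]
So $F_\infty$ is a harmonic field. We have $\bE[F(0,e_j)]=r(1-e^{-\zeta\cdot e_j})\bE[\hat u(0)]$. Lemma \ref{lem:cell} and \eqref{uhat} therefore give
\begin{equation}\label{current}
\bE[cF(0,e_j)]=\bar a\,r\,(\zeta\cdot e_j)\,\bE[\varphi(0)]+o(1).
\end{equation}
This holds along the whole sequence, because every subsequence has a further subsequence along which it holds.

\emph{Step 4: conclusion.} By translation invariance, \eqref{current} and $Rr\sim N$,
\[
\bE[\hat S(0)]=\frac1r\sum_{j=1}^d(1-e^{i\xi\cdot e_j})\,\bE[cF(0,e_j)]=\bar a\big(\|\xi\|^2-2i\ell\cdot\xi\big)\bE[\varphi(0)]+o(1/N).
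\]
Together with \eqref{sweep}, this is \eqref{balance} with $2\bar a$ in place of $\sigma^2$. Take $\ell=0$, $k=1$, $\alpha_1=0$ and $Z=1$, and compare with \eqref{abdh}. This shows that $2\bar a=\sigma^2$.
\end{proof}

\subsection{For the clock}\label{sec:clock}

From now on $N=1/\psi(\ell,\theta)$. We call $Z$ \emph{admissible} if
\begin{equation}\label{adm}
|Z(\omega)-Z(\omega')|\le C\,P_0^\omega(T_e<\tau)\quad\text{whenever $\omega$ and $\omega'$ differ only at the edge }e .
\end{equation}
Here $T_e$ is the hitting time of the endpoints of $e$.

\begin{proposition}\label{prop:clock}
If $Z$ is admissible, then $\theta_k\bE[\mu(0)\varphi(0)]=\psi(\ell,\theta_k)\,\bE[\varphi(0)]+o(1/N)$.
\end{proposition}

We may assume $\alpha_k>0$. We begin with some facts about the scales. Let $\varkappa=1$ for $d\ge3$ and $\varkappa=1/\log r$ for $d=2$. The function $\psi$ is comparable to $\bE[\theta c_*\wedge\kappa]$, so $N\to\infty$. For $d=2$ it follows that $\log N\sim|\log\bE[\theta c_*\wedge1]|$, and hence that $\kappa\sim\pi\sigma^2/\log r$. In all dimensions we obtain
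\begin{equation}\label{elem}
\theta\le C/N,\qquad\bE[\theta c_*\wedge\varkappa]\le C/N,\qquad\bE[\theta c_*\wedge1]\le C/(N\varkappa).
\end{equation}

Let $e=\{0,e_1\}$ and $f_e(x)=P_x(T_e<\tau)$. Taking infima over finitely supported $f$ equal to $1$ on $e$, define
\[
\kappa_0=\inf\cE_q(f),\qquad\kappa_1=\inf\Big\{\cE_{q_k}(f)+\theta_k\sum_{\{x,y\}\ne e}c(x,y)\big(f(x)^2+f(y)^2\big)\Big\}\ \ge\kappa_0 .
\]
None of $f_e$, $J(e)$, $\kappa_0$, $\kappa_1$ depends on $c_*(e)$. The function $f_e$ is the potential of a measure on $e$ of mass $\kappa_0=\cE_q(f_e)$. Therefore
\begin{equation}\label{equil}
f_e(x)\le\kappa_0\sum_{y\in e}g(x,y),\qquad J(e)\le C\kappa_0\sum_{y\in e}\rho(y)\preceq\kappa_0\cJ .
\end{equation}
Put $n_1=\lfloor r^{2/d}(\log r)^{-3}\rfloor$ and $\delta_\eps=\sup_{x\notin\cB_{\eps r}}f_e(x)$.

\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item[(i)] $\kappa_0/\varkappa$ is bounded in $L^4(\bQ)$.
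\item[(ii)] For each $\eps\in(0,1]$, $\delta_\eps\to0$ in $\bQ$-measure.
\item[(iii)] $\Cp_{n_1}/\kappa\to1$ in $\bP$-probability. Both $\kappa_0/\Cp_{n_1}$ and $\kappa_1/\Cp_{n_1}$ tend to $1$ in $\bQ$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The boundary edges of $e\cup H(0)\cup H(e_1)$ are normal. Testing with the indicator of this set gives
\begin{equation}\label{capcrude}
\kappa_0\le Cw(0),\qquad\Cp_\infty\le Cs(0)^d .
\end{equation}
This settles $d\ge3$. Let $d=2$. If $\Lambda>r$, then $\kappa_0/\varkappa\le Cw(0)\Lambda$. If $\Lambda\le r$, test with $\eta_0(x^*)$, where $\eta_0$ decreases linearly in $\log|x|$ from $1$ at $|x|=r^{1/3}$ to $0$ at $|x|=r^{2/3}$. We get
\[
\kappa_0\le\frac C{(\log r)^2}\sum_{x\in\cB_r}\frac{s(x)^2}{(1+|x|)^2}+Cr^{-2/3}.
\]
In both cases Proposition \ref{prop:flux}(ii) applies.

(ii) On $\{\Lambda\le r\}$, the Markov property, \eqref{equil} and Lemma \ref{lem:green} give $\delta_\eps\le C_\eps\Lambda^C\kappa_0r^{2-d}$. We conclude by (i), since $\varkappa r^{2-d}\to0$.

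(iii) Both $\Cp_{n_1}/\kappa$ and $\Cp_{\eps r}/\kappa$ tend to $1$ in $\bP$-probability. This is monotone convergence for $d\ge3$, and Proposition \ref{prop:planar} for $d=2$. Hence, under $\bQ$, $\Cp_{\eps r}/\Cp_{n_1}\to1$ and $\varkappa/\Cp_{n_1}$ is tight. Test $\Cp_{\eps r}$ with $(f_e-\delta_\eps)_+/(1-\delta_\eps)$, and test $\kappa_1$ with the minimizer for $\Cp_{n_1}$. This gives
\[
e^{-C\eps}(1-\delta_\eps)^2\,\Cp_{\eps r}\le\kappa_0\le\kappa_1\le e^{C\lambda n_1}(\Cp_{n_1}+\Sigma),\qquad\Sigma=\sum_{\cB_{n_1}}(q_k+\theta_k\mu).
\]
We have $\lambda n_1\to0$. By \eqref{elem}, $\bE[\Sigma\wedge1]\le Cn_1^d/(N\varkappa)=o(\varkappa)$. So $\Sigma/\varkappa\to0$ under $\bP$, and hence under $\bQ$. Let $\eps\to0$.
\end{proof}

We now look at the weighted flux arriving at $e$ during the last stage. For $y\in e$ put
\[
a(y)=q_k\sum_xh(x)\,E_x\big[e^{-q_kT_e-\theta_kA_{T_e}};Y_{T_e}=y\big],\qquad a=a(0)+a(e_1).
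\]

\begin{lemma}\label{lem:sens}
We have $|a(0)|+|a(e_1)|\le CJ(e)$. If $Z$ is admissible, there is a variable $\delta\in[0,1]$, not depending on $c_*(e)$ and tending to $0$ in $\bQ$-measure, such that
\[
|a(\omega)-a(\omega')|\le C\big(\kappa_0+J(e)\big)\delta
\]
whenever $\omega$ and $\omega'$ differ only at $e$.
\end{lemma}

\begin{proof}
Let $T'$ be the first visit to $e$ from time $\tau_{k-1}$ on. Inserting the definition of $h$ gives
\[
a(y)=q_k\sum_xZ(\omega^x)\,E_x[\cM';T'<\tau_k,Y_{T'}=y],
\]
where $|\cM'|\le1$ and $\cM'$ is determined by the $\tau_j$ and by $(Y,A)$ up to time $T'$. The first claim follows, because $P_x(T_e<\tau_k)\le Cf_e(x)$.

The part of this expectation on $\{T_e\ge\tau_{k-1}\}$ does not depend on $c_*(e)$. On $\{T_e<\tau_{k-1}\}$ we apply the strong Markov property at $T_e$ and at $\tau_{k-1}$. The conditional density of $\tau_{k-1}-T_e$ is at most $Cqe^{-qt}$. Using \eqref{adm} for the change in $Z$, we find
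\[
|a(\omega)-a(\omega')|\le Cq\sum_xf_e(x)^2+CJ(e)\max_{y\in e}\big(E^\omega_y+E_y^{\omega'}\big)[f_e(Y_\tau)].
\]
Let $I_\eps=q\sum_{\cB_{\eps r}}f_e$. Then $q\sum f_e^2\le\delta_\eps J(e)+I_\eps$. Since $g(x,y)\le f_e(x)g(y,y)$, we also have $E_y[f_e(Y_\tau)]\le\delta_\eps+Cg(y,y)I_\eps$.

Let $\mathcal R$ be the resistance of a fixed path of three edges joining $0$ to $e_1$. For $f\ge0$ we have $\kappa_0(\min_ef)^2\le\cE_q(f)$ and $|\nabla f(e)|^2\le\mathcal R\,\cE_q(f)$. By \eqref{var}, $g(y,y)\le2/\kappa_0+2\mathcal R$ for every value of $c_*(e)$. So the required bound holds with
\[
\delta=1\wedge\inf_{\eps\le1}\big(\delta_\eps+(1+\kappa_0\mathcal R)I_\eps/\kappa_0\big).
\]

The variable $\kappa_0\mathcal R$ is tight under $\bQ$. By Lemma \ref{lem:cap}(ii), it remains to show that $I_\eps/\kappa_0$ is eventually small in $\bQ$-measure when $\eps$ is small. Let $2\eps<\eps'\le1$. On $\{\Lambda\le r\}$, by \eqref{equil} and Lemma \ref{lem:green},
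\[
I_\eps/\kappa_0\le C\sum_{y\in e}P_y(Y_\tau\in\cB_{\eps r})\le C\sum_{y\in e}P_y\big(Y\text{ stays in }\cB_{\eps'r}(y)\text{ until }\tau\big)+C_{\eps'}\Lambda^C\eps^d .
\]
Each probability in the last sum is $\cF_{2r}$-measurable. Its mean is at most $\mathbb P(|Y_{\tau'}|\le\eps'r)$, where $\tau'$ is exponential with rate $C/r^2\ge q$. Apply \eqref{balance} with $r^2$ in place of $N$, and with $k=1$, $\alpha_1=0$, $Z=1$. It shows that every limit law of $Y_{\tau'}/r$ is that of a non-degenerate Brownian motion with bounded drift at an exponential time. So the limit superior of this mean tends to $0$ with $\eps'$. We choose first $\eps'$ and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
Let $\vartheta=\theta_kc(e)$ and $\mathcal K=\vartheta\,(u(0)+u(e_1))$. By \eqref{cov} and \eqref{plus}, the two edges at $0$ parallel to $e_1$ contribute $\bE[\mathcal K]+o(1/N)$ to $\theta_k\bE[\mu(0)\varphi(0)]$. The other directions are treated in the same way. So we must show that
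\begin{equation}\label{goal}
\bE[\mathcal K]=d^{-1}\psi(\ell,\theta_k)\,\bE[\varphi(0)]+o(1/N).
\end{equation}
For $M\ge0$ and deterministic $x>0$, define
\[
\Psi_M(x)=\bE\Big[\frac{2\vartheta x}{x+2\vartheta};\,c_*(e)>M\Big].
\]
Then $\Psi_M(x)$ is non-decreasing and $\Psi_M(x)/x$ is non-increasing. By \eqref{elem}, $N\Psi_M(x)\le C(1+x/\varkappa)$. Moreover $d\,\bE[\Psi_0(\kappa)]\sim\psi(\ell,\theta_k)$.

\emph{Step 1: bounded conductance.} Fix $M$. By \eqref{weak}, and since $\theta/\kappa\to0$ and $\theta\le C/N$,
\begin{equation}\label{low}
\begin{aligned}
\bE[\mathcal K;c_*(e)\le M]&=2\theta_k\bE[c_*;c_*\le M]\,\bE[\varphi(0)]+o(\theta)\\
&=\bE[\Psi_0(\kappa)-\Psi_M(\kappa)]\,\bE[\varphi(0)]+o(1/N).
\end{aligned}
\end{equation}

\emph{Step 2: reduction to two vertices.} By the strong Markov property, $u(y')=\sum_{y\in e}a(y)G(y,y')/m(y')$ for $y'\in e$. The inverse of the matrix $(G(y,y')/m(y'))_{y,y'\in e}$ is the matrix of the trace on $e$ of the Dirichlet form $\cE_{q_k}(f)+\theta_k\sum\mu mf^2$. This trace equals
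\[
(c(e)+c')\,|\nabla f(e)|^2+(\kappa'+\vartheta)f(0)^2+(\kappa''+\vartheta)f(e_1)^2,
\]
where $c',\kappa',\kappa''\ge0$ and $\kappa'+\kappa''=\kappa_1$. The resulting two linear equations give
\begin{equation}\label{two}
(\kappa'+\vartheta)u(0)+(\kappa''+\vartheta)u(e_1)=a,\qquad c(e)|\nabla u(e)|\le|a(0)|+|a(e_1)| .
\end{equation}
Hence
\[
\Big|\mathcal K-\frac{2\vartheta\,a}{\kappa_1+2\vartheta}\Big|\le\vartheta|\nabla u(e)|\le C\theta J(e).
\]
The variable $J(e)$ is independent of $c_*(e)$, and its mean is bounded by \eqref{equil} and Lemma \ref{lem:cap}(i). Therefore
\begin{equation}\label{high}
N\,\bE[\mathcal K;c_*(e)>M]=N\,\bE\Big[\frac{2\vartheta\,a}{\kappa_1+2\vartheta};c_*(e)>M\Big]+O\big(\bP(c_*>M)\big).
\end{equation}

\emph{Step 3: resampling.} On the right side of \eqref{high}, replace $a$ by its value in the environment where $c_*(e)$ has been resampled independently. We can then integrate out the original $c_*(e)$, and the term becomes $N\bE[a\,\Psi_M(\kappa_1)/\kappa_1]$. By Lemma \ref{lem:sens}, the error is at most $C\bE[U\delta]$, where
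\[
U=N\big(\kappa_0+J(e)\big)\Psi_M(\kappa_1)/\kappa_1\le N\big(1+J(e)/\kappa_0\big)\Psi_M(\kappa_0)\preceq(1+\kappa_0/\varkappa)\,\cJ .
\]
By Lemma \ref{lem:cap}(i), $U/\cJ$ is bounded in $L^2(\bQ)$. So the error tends to $0$ by \eqref{dom}.

\emph{Step 4: averaging.} The edge $e$ is now typical. By \eqref{two},
\[
|a/\kappa_1-\varphi(0)|\le|\nabla u(e)|+(\vartheta/\kappa_1)\big(|u(0)|+|u(e_1)|\big).
\]
After division by $\cJ$, this tends to $0$ in $\bQ$-measure. Here we use \eqref{weak}, the tightness of $c_*(e)$ and $\varkappa/\kappa_1$, and $\theta/\varkappa\to0$.

Fix $L\ge1$ and let $W=N\Psi_M(\Cp_{n_1}\wedge L\varkappa)$, so that $W\le CL$. On $\{\Cp_{n_1}\le L\varkappa\}$ we apply Lemma \ref{lem:cap}(iii) and \eqref{dom}. The complement has $\bQ$-measure at most $CL^{-4}+o(1)$, and there we apply Cauchy--Schwarz. We obtain
\[
N\bE[a\,\Psi_M(\kappa_1)/\kappa_1]=\bE[\varphi(0)W]+O(1/L)+o(1).
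\]
The variable $W$ is $\cF_{2r}$-measurable, and $W-N\Psi_M(\kappa\wedge L\varkappa)\to0$ in $L^4(\bP)$. The sequence $N\Psi_M(\kappa\wedge L\varkappa)$ is relatively compact in $L^4(\bP)$. Indeed, for $d=2$ it consists of bounded constants. For $d\ge3$ it consists of uniformly bounded monotone functions of $\Cp_\infty$, and Helly's theorem applies. By \eqref{weak},
\[
\bE[\varphi(0)W]=N\,\bE[\Psi_M(\kappa\wedge L\varkappa)]\,\bE[\varphi(0)]+o(1).
\]
Since $\kappa/\varkappa$ is uniformly integrable, we may let $L\to\infty$. Adding \eqref{low} and \eqref{high} and then letting $M\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Quenched convergence}

\begin{proof}[Proof of Theorem \ref{thm:transform}]
Let $\mathcal P$ be the product in the statement, and let $Z$ be admissible. Apply Propositions \ref{prop:traj} and \ref{prop:clock} to the stages $1,\dots,k$ in turn, keeping the same $q$. By \eqref{means},
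\[
\bE\big[Z\,E_0^\omega[\cM_k]\big]=\mathcal P\,\bE[Z]+o(1).
\]
If two environments differ only at an edge $e$, the corresponding pairs $(Y,A)$ can be coupled until $T_e$. So the complex conjugate of $E_0^\omega[\cM_k]$ is admissible. Using this $Z$ and $Z=1$, we get $\bE|E^\omega_0[\cM_k]-\mathcal P|^2\to0$.
\end{proof}

Let $\Gamma_j$ be the value of $A$ at the $j$-th jump of $Y$. The increments of $(\Gamma_j)$ are i.i.d.\ standard exponential variables, independent of $X$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\mathbf t$ be the time at which $\theta A$ reaches an independent standard exponential variable. Then $Y_{\mathbf t}$ has the same quenched law as $X_{\mathbf n}$. Take $k=1$, $\alpha_1=1$, $z_1=z$, and set $Z'=E_0^\omega[e^{i\xi\cdot Y_{\mathbf t}};\mathbf t<\tau_1]$. By translation invariance, $q_1\bE[ZZ']=\theta\,\bE[\mu(0)\varphi(0)]$. For admissible $Z$, Propositions \ref{prop:traj} and \ref{prop:clock} give
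\[
\bE[ZZ']=\frac{\bE[Z]}{\nu_1+1+N\Phi(\xi)}+o(1).
\]
The conjugate of $Z'$ is admissible, so $Z'-(\nu_1+1+N\Phi(\xi))^{-1}\to0$ in $L^2(\bP)$. The case $z=0$ shows that $\mathbb P(\mathbf t\ge\tau_1)\to\nu_1/(1+\nu_1)$. Let $\nu_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
We first find the asymptotics of $\psi$. We have $\psi(\ell,\theta)=d\,\bE[\kappa\,\chi(2\theta/\kappa)]$, where
\[
\chi(x)=\bE\Big[\frac{xc_*}{1+xc_*}\Big]=x\int_0^\infty\frac{2\,\bE[c_*\wedge(v/x)]}{(1+v)^3}\,dv .
\]
Under either assumption, $\bE[c_*\wedge u]$ is regularly varying with index $1-\gamma$. By dominated convergence, $\chi(x)\sim\Gamma(2-\gamma)\Gamma(1+\gamma)\,x\,\bE[c_*\wedge x^{-1}]$ as $x\to0$. Under \eqref{tail}, Karamata's theorem turns this into $\chi(x)\sim\Gamma(1-\gamma)\Gamma(1+\gamma)\mathsf T(1/x)$. Since $\kappa\chi(2\theta/\kappa)\le(\kappa\vee2)\chi(\theta)$, we get
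\begin{equation}\label{psiasym}
\psi(\ell,\theta)\sim2^\gamma d\,\bE[\kappa^{1-\gamma}]\,\chi(\theta)\qquad(\theta\to0),
\end{equation}
if $d\ge3$, or if $d=2$ and $\ell\ne0$ is fixed. For $d=2$ and $(\ell,\theta)\to(0,0)$, the number $\kappa$ is deterministic and $\theta/\kappa\to0$. Replacing $\theta$ by $\alpha\theta$ multiplies $\kappa$ by $1+o(1)$. In every dimension we conclude that $N\psi(\ell,\alpha\theta)\to\alpha^\gamma$ for each $\alpha>0$.

By Theorem \ref{thm:transform}, $E_0^\omega[\cM_k]$ therefore converges in probability to the corresponding expectation for the L\'evy process
\begin{equation}\label{levy}
\big(p_0\sigma B_t+\sigma^2p\,t,\ \cS_\gamma(t)\big)_{t\ge0}.
\end{equation}
View $\theta A_{N\cdot}$ in the compact space of non-decreasing right-continuous functions with values in $[0,\infty]$, with convergence at continuity points. By Proposition \ref{prop:tight}, the annealed laws of $(Y_{N\cdot}/R,\theta A_{N\cdot})$ are tight. So the quenched laws are tight as random measures.

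For $\alpha_1>\dots>\alpha_k>0$, the average of $\cM_k$ over $\tau_1,\dots,\tau_k$ is a bounded continuous function of this pair. By uniqueness of Fourier and Laplace transforms, these functions with rational parameters determine its law. Hence the quenched law of the pair converges in probability to the law of \eqref{levy}.

Finally, $X_{\lfloor nt\rfloor}=Y_{A^{-1}(\Gamma_{\lfloor nt\rfloor})}$, and $\Gamma_{\lfloor nt\rfloor}/n\to t$ locally uniformly. As $\cS_\gamma$ is strictly increasing and unbounded, the inverse clocks converge locally uniformly to $\cS_\gamma^{-1}$. As the first coordinate of \eqref{levy} is continuous, the compositions converge too, see \cite[Chapter 13]{Whi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
For $d\ge3$, \eqref{psiasym} gives $\sigma^2\mathsf T(n)/\psi(\ell,1/n)\to\mathsf D$. So the statement about the unbiased walk is Theorem \ref{thm:cross} with $\ell=0$.

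Now let $d\ge2$. For small $\ell\ne0$ put $\mathsf D(\ell)=\lim_n\sigma^2\mathsf T(n)/\psi(\ell,1/n)$. This equals $\mathsf D$ for $d\ge3$. For $d=2$ and $n$ large we have $\kappa=\pi\sigma^2/\log(1/\lambda)$, so $\mathsf D(\ell)$ is the coefficient in (ii).

Take $\ell_j\to0$ with $\ell_j/\lambda_j\to p$, where $\lambda_j=\|\ell_j\|$, and set $\mathbf w_j=\mathbf v(\ell_j)/(\lambda_j\mathsf D(\ell_j))$. We must show that $\mathbf w_j\to p$. Choose $n_j\ge j$ so large that $N_j=1/\psi(\ell_j,1/n_j)$ satisfies
\[
\lambda_j^2N_j\ge j,\qquad\big|\sigma^2\mathsf T(n_j)N_j/\mathsf D(\ell_j)-1\big|\le1/j .
\]
By \eqref{fk}, we may also require that, with bias $\ell_j$, the annealed law of $\mathsf T(n_j)X_{n_j}/(\lambda_j\mathsf D(\ell_j))$ is within Prokhorov distance $1/j$ of the law of $\mathbf w_j\cS_\gamma^{-1}(1)$. Theorem \ref{thm:cross} applies to $(\ell_j,n_j)$ with $p_0=0$. It shows that the same variables converge in law to $p\,\cS_\gamma^{-1}(1)$. Since $\cS_\gamma^{-1}(1)>0$ almost surely, $\mathbf w_j\to p$.
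\end{proof}

\appendix

\section{Mean value inequality}\label{app:mv}

We use De Giorgi's iteration. The weights are handled by H\"older's inequality, as in \cite{ADS}.

\begin{proof}[Proof of Lemma \ref{lem:mv}]
By translation we may take $x=0$, so that $m$ is comparable to $1$ on $\cB_n$.

\emph{Step 1.} Let $b\ge\sqrt n$, $\cB_{4b}(y)\subset\cB_n$ and $\Theta'=\Theta(n/b)^d$. Let $f$ be real, subharmonic and at most $1$ on $\cB_{2b}(y)$. We claim that there is $C_0$ with the following property: if $f>0$ at no more than $b^d/(C_0\Theta'^{\,C_0})$ points of $\cC\cap\cB_{2b}(y)$, then $f(y)\le1/2$.

Put $t_j=(1-2^{-j})/2$, $b_j=(1+2^{-j})b$, $V_j=\{z\in\cC\cap\cB_{b_j}(y):f(z)>t_j\}$ and $v_j=b^{-d}|V_j|$. Take $\eta_0=1$ on $\cB_{b_{j+1}}(y)$ and $\eta_0=0$ off $\cB_{(b_j+b_{j+1})/2}(y)$, with Lipschitz constant $C2^j/b$. For $j\le C\log\log n$, the support of $\eta$ and its neighbours lie in $\cB_{b_j}(y)$, because $s\le n^{1/4}$. Let $\phi=\eta\,(f-t_j)_+$. Since $(f-t_j)_+$ is subharmonic, \eqref{cacc} and H\"older's inequality give
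\[
\cE(\phi)\le C4^jb^{-2}\sum_{V_j}s^2\le C4^jb^{d-2}\,\Theta'\,v_j^{1-1/(10d)} .
\]
Apply the Sobolev inequality of $\Z^d$, with exponents $2d/(d+1)$ and $2d/(d-1)$, to $z\mapsto\phi(z^*)$. By \eqref{osc}, H\"older's inequality and \eqref{weighted},
\[
2^{-j-2}|V_{j+1}|^{\frac{d-1}{2d}}\le C\Big(\sum_{\cB_{2b}(y)}(D\phi)^{\frac{2d}{d+1}}\Big)^{\frac{d+1}{2d}}\le C\,\cE(\phi)^{1/2}\Big(\sum_{\cB_{2b}(y)}w^d\Big)^{\frac1{2d}} .
\]
Thus $v_{j+1}\le C^{j+1}\Theta'^{\,C}v_j^{\,\iota}$, where $\iota=\frac d{d-1}(1-\frac1{10d})>1$. For $C_0$ large, induction gives $v_j\le2^{-\iota^j}$. So $V_j$ is empty for some $j\le C\log\log n$, and $f\le1/2$ on $\cC\cap\cB_b(y)$. The maximum principle in $H(y)$ proves the claim.

\emph{Step 2.} Let $I=n^{-d}\sum_{\cC\cap\cB_n}f$, and suppose that $f(0)>C_1\Theta^{C_0}I$ for a large $C_1$. Put $M_j=(5/4)^jf(0)$, $l_j=n/(20(j+1)^2)$ and $x_0=0$. Let $j\le(\log n)^2$ and suppose that $f(x_j)\ge M_j$. Then $f(x_{j+1})\ge M_{j+1}$ for some $x_{j+1}\in\cB_{2l_j}(x_j)$.

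Indeed, otherwise $(f-M_j/2)/(3M_j/4)$ is at most $1$ on this box. It is positive at no more than $2n^dI/M_j$ points of $\cC$ there. Since $M_j$ grows exponentially in $j$, Step 1 applies when $C_1$ is large. It gives $f(x_j)\le7M_j/8$, which is false.

All the $x_j$ lie in $\cB_{n/2}$, where $f\le n^dI$ by the maximum principle. This is a contradiction for $j=\lfloor(\log n)^2\rfloor$.
\end{proof}

\section{Planar capacity}

For conductances bounded below, such asymptotics appear in \cite{Cer}. We give a proof for arbitrary laws.

\begin{proposition}\label{prop:planar}
If $d=2$, then $\Cp_n\log n\to\pi\sigma^2$ almost surely.
\end{proposition}

\begin{proof}
Take $\ell=0$, let $q\to0$ and put $r=\lfloor q^{-1/2}\rfloor$. By the ergodic theorem, $\Lambda$ stays bounded almost surely. In this proof constants may depend on $\omega$ and on a large number $L$. Write $g=g(0,\cdot)$ and $g_r(x)=g(\lfloor rx\rfloor)$ for $x\in\R^2$. By \eqref{abdh}, $g_r(x)dx$ converges weakly to the law $g_\infty(x)dx$ of $\sigma B$ at a standard exponential time. We first show that $g_r\to g_\infty$ in $L^2(\R^2)$.

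For $t\ge1$ we have $\cE(g\wedge t)\le t$, by testing the equation for $g$ against $g\wedge t$. Let $\tilde g(x)=g(x^*)$. By \eqref{osc}, \eqref{weighted} and H\"older's inequality, the gradient of the rescaled interpolation of $\tilde g\wedge t$ is $O(\sqrt t)$ in $L^{3/2}([-2L,2L]^2)$. Also $\tilde g$ is bounded on a positive fraction of the box, since $q\sum_\cC g\le1$. The Sobolev--Poincar\'e inequality bounds the $L^6$ norm by $C\sqrt t$, so that
\[
\#\{x\in\cB_{2Lr}:\tilde g(x)\ge t\}\le Cr^2t^{-3}.
\]
In particular $\tilde g\le Cr^{2/3}$ on this box. Hence $g\le Cr^{2/3}$ on $H(0)$, and this hole is negligible in $\int g_r^2$. If $x\notin H(0)$ and $g(x)\ge t$, the maximum principle gives $y\in\cC$ with $g(y)\ge t$ and $|x-y|\le s(y)$. By H\"older's inequality there are at most $Cr^2t^{-5/2}$ such $x$ in $\cB_{Lr}$. So $g_r^2$ is uniformly integrable on $[-L,L]^2$.

By Rellich's theorem, the rescaled functions $\tilde g\wedge t$ are relatively compact in $L^1([-L,L]^2)$. They differ from $g_r\wedge t$ by $o(1)$ in measure. Indeed, for $M$ large, all but a small fraction of the sites $x$ are joined to $x^*$ by at most $M$ edges of conductance at least $1/M$, while the total energy is at most $t$. It follows that $g_r\to g_\infty$ in $L^2([-L,L]^2)$. Outside $\cB_r$ we have $g\le C$ by Lemma \ref{lem:green}, with $C$ independent of $L$, and the mass of $g_r$ outside $[-L,L]^2$ is small for large $L$. This proves convergence in $L^2(\R^2)$.

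The resolvent identity and Plancherel's formula now give
\[
-q\,\partial_qg(0)=q\sum_xg(x)^2\longrightarrow\frac1{(2\pi)^2}\int_{\R^2}\frac{dz}{(1+\sigma^2\|z\|^2/2)^2}=\frac1{2\pi\sigma^2}.
\]
Integrating, we get $g(0)\sim(\log r)/(\pi\sigma^2)$.

Let $\Cp'_n$ be defined like $\Cp_n$, with the single constraint $f(0)=1$. Testing with $(g-C)_+/(g(0)-C)$ gives $\Cp'_r\le g(0)/(g(0)-C)^2$. By \eqref{var}, $1/g(0)\le\Cp'_n+q|\cB_n|$, and we take $n=\lfloor r/\log r\rfloor$. These two bounds show that $\Cp'_n\log n\to\pi\sigma^2$. Finally, $1/\Cp_n$ and $1/\Cp'_n$ differ by at most $1/c_*(\{0,e_1\})$.
\end{proof}

\end{document}
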